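\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\def\R{\mathbb R}
\def\Dt{\partial_t}
\def\Dx{\Delta_x}
\def\Nx{\nabla_x}
\def\Cal{\mathcal}
\def\eb{\varepsilon}
\def\dist{\operatorname{dist}}
\def\sgn{\operatorname{sgn}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\one{\mathbf 1}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\title[The quasi-linear strongly damped wave equation]{The sharp uniqueness exponent and strong attractors for the quasi-linear strongly damped wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the range of growth exponents for which energy solutions of
$$
\Dt^2u-\gamma\Dt\Dx u-\Dx u+f(u)=\Nx\cdot\phi'(\Nx u)+g,\qquad \phi''(\eta)\sim|\eta|^{p-1},
$$
in a bounded 3D domain are always unique. Kalantarov and Zelik proved uniqueness for $p<5$. We prove it for the critical exponent $p=5$. For every $p>5$, we construct an admissible convex $\phi$ for which uniqueness fails, with $g=0$ and initial data of arbitrarily small energy. For all $p\le5$, we also obtain the energy equality and finite-dimensional global and exponential attractors in the strong topology of the energy space.
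\end{abstract}
\maketitle

\section{Introduction}
Let $\Omega\subset\R^3$ be a bounded domain with smooth boundary. This paper deals with the problem
\begin{equation}\label{main}
\begin{cases}
\Dt^2u-\gamma\Dt\Dx u-\Dx u+f(u)=\Nx\cdot\phi'(\Nx u)+g,\\
u|_{\partial\Omega}=0,\qquad \xi_u(0)=\xi_0,
\end{cases}
\end{equation}
where $\xi_u:=(u,\Dt u)$, $\gamma>0$ and $g\in L^2(\Omega)$. The functions $\phi\in C^2(\R^3)$ and $f\in C^2(\R)$ are subject to
\begin{gather}
a_0|\eta|^{p-1}\le\phi''(\eta)\le a_1(1+|\eta|^{p-1}),\label{phi}\\
-C+a|s|^q\le f'(s)\le C(1+|s|^q),\label{f}
\end{gather}
with $p\ge1$ and positive $a_0,a_1,a,C,q$. Inequality \eqref{phi} is understood in the sense of quadratic forms.

Equation \eqref{main} is a scalar model of a Kelvin--Voigt solid with stored energy $\phi$. Its energy is
$$
E(\xi_u)=\tfrac12\|\Dt u\|^2+\Phi(u)-(g,u),\quad
\Phi(u):=\tfrac12\|\Nx u\|^2+\int_\Omega\big(\phi(\Nx u)+F(u)\big)dx,
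$$
where $F(s)=\int_0^sf$, and $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2$. We use the spaces
$$
\Cal E:=[W_0^{1,p+1}\cap L^{q+2}]\times L^2,\qquad \Cal E_{-1}:=H^1_0\times H^{-1}
$$
with their usual norms. An \emph{energy solution} is a distributional solution with $\xi_u\in L^\infty(0,T;\Cal E)$ and $\Dt u\in L^2(0,T;H^1_0)$. It is weakly continuous in $\Cal E$. For every $p$ and $\xi_0\in\Cal E$, the Galerkin method gives a global energy solution such that
\begin{gather}
\|\xi_u(t)\|_{\Cal E}^2+\int_t^{t+1}\|\Nx\Dt u\|^2ds\le Q(\|\xi_0\|_{\Cal E})e^{-\alpha t}+Q(\|g\|),\label{dis}\\
E(\xi_u(t))+\gamma\int_0^t\|\Nx\Dt u\|^2ds\le E(\xi_0)\label{ei}
\end{gather}
for all $t\ge0$, with $\alpha>0$ and a monotone $Q$. See \cite[Theorem 2.1]{KZ}; inequality \eqref{ei} is inherited from the approximations by lower semicontinuity.

Uniqueness is classical when $\phi'$ is globally Lipschitz, see \cite{FD} and the references there. For growing $\phi''$ in three dimensions, the best result known to us is due to Kalantarov and Zelik \cite{KZ}. For $p<5$ and any $q$, they proved that energy solutions are unique and constructed global and exponential attractors which attract in $H^1_0\times L^2$. For $p=5$ they obtained uniqueness only among strong solutions, and in the quasi-linear case they left open whether the attraction holds in $\Cal E$. Later, Koumatos, Lattanzio, Spirito and Tzavaras \cite{KLST} proved uniqueness for two-dimensional systems with non-convex energies in the class $\Nx u\in L^\infty(0,T;H^1)$. Khanmamedov and \c Sen \cite{KS} obtained a strong attractor for the one-dimensional degenerate equation with $1<p<3$ (in our notation). We know of no earlier uniqueness theorem for energy solutions at $p=5$, and of no example of non-uniqueness for \eqref{main}.

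We show that the exact range of uniqueness under assumption \eqref{phi} is $p\le5$. The material is arranged as follows.

Sections \ref{s2} and \ref{s3} contain the positive results. The first one extends the main theorem of \cite{KZ} to the critical exponent and strengthens its conclusion.

\begin{theorem}\label{T1}
Let \eqref{phi} and \eqref{f} hold with $1\le p\le5$. For every $\xi_0\in\Cal E$, problem \eqref{main} has exactly one energy solution $\xi_u(t)=:S(t)\xi_0$. It belongs to $C([0,\infty),\Cal E)$, satisfies \eqref{dis}, and satisfies \eqref{ei} with equality. If $\xi_1,\xi_2$ lie in a bounded subset of $\Cal E$, then
\begin{align}
\|S(t)\xi_1-S(t)\xi_2\|_{\Cal E_{-1}}&\le Ce^{Ct}\|\xi_1-\xi_2\|_{\Cal E_{-1}},\quad t\ge0,\label{lip}\\
\|S(t)\xi_1-S(t)\xi_2\|_{\Cal E}&\le C_t\|\xi_1-\xi_2\|_{\Cal E_{-1}}^{\nu},\quad t>0,\label{hol}
\end{align}
where $\nu=1/\max\{p+1,q+2\}$ and the constants depend on that subset.
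\end{theorem}

We use the multipliers of \cite{KZ}. At $p=5$ they leave a critical term which interpolation cannot absorb. We show that $\Nx u$ is small in a parabolic Morrey norm on every short time interval with little dissipation, and then apply a Fefferman--Phong inequality. The estimates are uniform on bounded sets, which leads to the next result.

\begin{theorem}\label{T2}
Under the assumptions of Theorem \ref{T1}, there is a compact set $\Cal M\subset\Cal E$ of finite fractal dimension in $\Cal E$ such that $S(t)\Cal M\subset\Cal M$ and
$$
\dist_{\Cal E}(S(t)\Cal B,\Cal M)\le Q(\|\Cal B\|_{\Cal E})e^{-\alpha t}
$$
for some $\alpha>0$ and all bounded $\Cal B\subset\Cal E$. In particular, $S(t)$ has a finite-dimensional global attractor in the strong topology of $\Cal E$.
\end{theorem}

In Section \ref{s4} we prove that the exponent $5$ cannot be increased.

\begin{theorem}\label{T3}
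For every $p>5$ and $\gamma>0$ there is a radial function $\phi\in C^2(\R^3)\cap C^\infty(\R^3\setminus\{0\})$ satisfying \eqref{phi} with the following property. Let $\Omega$ be any ball, let $f$ satisfy \eqref{f} and let $g=0$. Then there are data $\xi_0\in\Cal E$ of arbitrarily small norm for which \eqref{main} has two different global energy solutions, both satisfying \eqref{ei}.
\end{theorem}

Seeking non-uniqueness from scale-invariant data is an idea developed for the Navier--Stokes equations in \cite{JS,ABC}; see also \cite{CP} for a cascade from small to large scales. Our mechanism is a threshold effect and needs no spectral information. It borrows two further devices. One is the reduction to a heat equation coupled with an ODE, which goes back to Andrews and Pego \cite{An,Pe}. The other is the averaging of a non-linearity by a fast oscillation, known in control theory as dither \cite{ZS}.

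Section \ref{s5} comments on what remains open.

\section{Critical energy solutions: uniqueness and smoothing}\label{s2}
In this section $p=5$. Since $W^{1,6}\subset L^\infty$, energy solutions are bounded and $f$ is a lower order term. We write $A:=-\Dx$ for the Dirichlet Laplacian and extend solutions by zero outside $\Omega$.

\begin{theorem}\label{Tu}
For $p=5$, energy solutions are unique and satisfy \eqref{lip}.
\end{theorem}

The proof rests on two lemmas. In both, $u$ is an arbitrary energy solution with $\|\xi_u\|_{\Cal E}\le K$ on a time interval $J$, and
\begin{equation}\label{short}
|J|+\int_J\|\Nx\Dt u\|^2dt\le\delta .
\end{equation}

\begin{lemma}\label{Lm}
For every $\eb>0$ there is $\delta=\delta(\eb,K)>0$ such that \eqref{short} implies
$$
r^{-2}\int_{J\cap(t_0,t_0+r^2)}\int_{B_r(x_0)}|\Nx u|^6dx\,dt\le\eb
\qquad\text{for all } r>0,\ t_0\in\R,\ x_0\in\R^3.
$$
\end{lemma}
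\begin{proof}
Let $U(s,y):=r^{-1/2}u(t_0+r^2s,x_0+ry)$. Let $\Omega_r$ and $J'\subset(0,1)$ be the images of $\Omega$ and of $J\cap(t_0,t_0+r^2)$. We have to bound $\int_{J'}\int_{B_1}|\nabla U|^6$. As $\|\nabla U(s)\|_{L^6}\le K$, we may suppose that $|J'|\ge\eb K^{-6}$. Then $r^2\le K^6\delta/\eb$, so $r\to0$ as $\delta\to0$. In $J'\times\Omega_r$,
\begin{equation}\label{U}
\partial_s^2U-\gamma\Delta\partial_sU-\nabla\cdot\Pi=g_r,
\end{equation}
where $\Pi=r^{5/2}(\Nx u+\phi'(\Nx u)-\phi'(0))$ and $g_r=r^{7/2}(g-f(u))$. Thus
$$
\Pi\cdot\nabla U\ge c|\nabla U|^6,\qquad|\Pi|\le C(r^{5/2}+|\nabla U|^5),\qquad\|g_r\|\le C_Kr^2.
$$
The dissipation integral is scale invariant, so Sobolev's inequality gives
\begin{equation}\label{Us}
\int_{J'}\big(\|\nabla\partial_sU\|^2+\|\partial_sU\|^2_{L^6}\big)ds\le C\delta.
\end{equation}

Fix an integer $n$. There is $L\in\{1,8,\dots,8^{n-1}\}$ such that the annulus $\Cal O=B_{8L}\setminus B_L$ satisfies $\int_{J'}\int_{\Cal O}|\nabla U|^6\le K^6/n$. Let $\bar U(s)$ be the mean of $U(s)$ over $\Cal O$ if $B_{2L}\subset\Omega_r$, and let $\bar U=0$ otherwise. In the second case, the exterior ball condition shows that $U$ vanishes on a fixed fraction of $\Cal O$ once $8^nr$ is small. In both cases Poincar\'e's inequality gives
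$$
\|U-\bar U\|_{L^6(\Cal O)}\le CL\|\nabla U\|_{L^6(\Cal O)},\qquad\|U-\bar U\|_{L^6(B_{8L})}\le CLK.
$$
Take cut-offs $\zeta\in C_0^\infty(B_{2L})$ and $\chi\in C_0^\infty(J')$ with values in $[0,1]$. We require that $\zeta=1$ on $B_L$, $|\nabla\zeta|\le C/L$, $|\chi'|\le Cn$, and $\chi=1$ outside a subset of $J'$ of measure at most $1/n$. The function $\chi\zeta(U-\bar U)$ lies in $L^\infty(J';W^{1,6}_0(\Omega_r))\cap H^1_0(J';L^2)$, so we may test \eqref{U} with it.

By \eqref{Us}, the terms containing $\partial_sU$ are bounded by $C_{n,K}\delta^{1/2}$. The term containing $\Pi\cdot\nabla\zeta$ is bounded by $C\int_{J'}\int_{\Cal O}|\nabla U|^6+C_{n,K}r^{5/2}$. Hence
$$
\int_{J'}\int_{B_1}|\nabla U|^6\le CK^6/n+C_{n,K}(\delta^{1/2}+r^2).
$$
It remains to choose $n$ large and then $\delta$ small.
\end{proof}

\begin{lemma}\label{Lt}
For every $\eb>0$ there is $\delta=\delta(\eb,K)>0$ such that \eqref{short} implies
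$$
\int_J\int_\Omega(1+|\Nx u|^4)|\Nx z|^2dx\,dt\le\eb\int_J\big(\|\Dt z\|^2+\|Az\|^2+|J|^{-1}\|\Nx z\|^2\big)dt
$$
for all $z\in L^2(J;H^2\cap H^1_0)\cap H^1(J;L^2)$.
\end{lemma}
\begin{proof}
We use the parabolic Fefferman--Phong (Chiarenza--Frasca) inequality of \cite[Theorem 4.1]{Kr}, with exponents $2$ and $3$. It states that, for $b\ge0$ and $z\in C_0^\infty(\R^{1+3})$,
\begin{equation}\label{FP}
\iint b^2|\Nx z|^2\le C\Big(\sup_{r,t_0,x_0}r^{-2}\int_{t_0}^{t_0+r^2}\!\!\int_{B_r(x_0)}b^3\Big)^{2/3}\iint\big(|\Dt z|^2+|D_x^2z|^2\big).
\end{equation}
By density it holds for $z\in L^2(\R;H^2)\cap H^1(\R;L^2)$.

Let $\Cal R$ be the integral on the right-hand side in the lemma. Since $\frac d{dt}\|\Nx z\|^2=2(\Dt z,Az)$, we have $\sup_J\|\Nx z\|^2\le\Cal R$. Continue $z$ beyond each endpoint $t_*$ of $J$ as $e^{-|t-t_*|A}z(t_*)$. Then apply an extension operator from $\Omega$ to $\R^3$ which is bounded in $L^2$ and in $H^2$. For this extension, the last integral in \eqref{FP} is at most $C\Cal R$. We conclude by taking $b=|\Nx u|^2\one_{J}$ and using Lemma \ref{Lm}, together with $\int_J\|\Nx z\|^2\le\delta\Cal R$.
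\end{proof}

\begin{proof}[Proof of Theorem \ref{Tu}]
Let $u_1,u_2$ be energy solutions with $\|\xi_{u_i}\|_{\Cal E}\le K$ on $[0,T]$. Put
\begin{gather*}
v=u_1-u_2,\qquad z=A^{-1}\Dt v,\qquad \Theta=\Nx v+\phi'(\Nx u_1)-\phi'(\Nx u_2),\\
\varkappa=1+|\Nx u_1|^4+|\Nx u_2|^4,\qquad D=\|\Dt v\|^2+\int_\Omega\varkappa|\Nx v|^2dx,
\end{gather*}
and $\tilde f=f(u_1)-f(u_2)$. Then $|\tilde f|\le C|v|$, and \eqref{phi} gives
$$
\Theta\cdot\Nx v\ge c\varkappa|\Nx v|^2,\qquad|\Theta|\le C\varkappa|\Nx v|.
$$
As $\varkappa$ is bounded in $L^{3/2}$, we have $\|\Theta\|^2_{L^{6/5}}\le CD$. The equation for $v$ reads $\Dt z=-\gamma\Dt v+A^{-1}(\Nx\cdot\Theta-\tilde f)$, and $A^{-1}\Nx\cdot$ maps $L^{6/5}$ to $L^2$. Therefore
\begin{equation}\label{z}
\|\Dt z\|^2+\|Az\|^2\le CD.
\end{equation}
Following \cite{KZ}, we multiply the difference of the two equations by $v+\frac4\gamma z$. This is legitimate by \eqref{z} and because $\Dt^2v\in L^2(W^{-1,6/5})$ and $v\in L^2(W^{1,6}_0)$. The function
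$$
\Cal Y:=\tfrac\gamma2\|\Nx v\|^2+(\Dt v,v)+\tfrac2\gamma\|\Nx z\|^2\ge\tfrac\gamma4\|\Nx v\|^2+\tfrac1\gamma\|\Nx z\|^2
$$
is equivalent to $\|\xi_v\|^2_{\Cal E_{-1}}$, and
$$
\Cal Y'+(\Theta,\Nx v)+3\|\Dt v\|^2=-\tfrac4\gamma(\Theta,\Nx z)-(\tilde f,v+\tfrac4\gamma z).
$$
It follows that
$$
\Cal Y'+2cD\le C\int_\Omega\varkappa|\Nx z|^2dx+C\|v\|^2.
$$

Call an interval \emph{short} if \eqref{short} holds on it for both solutions. By Lemma \ref{Lt} and \eqref{z}, we can fix $\delta=\delta(K)$ so that, for every short $[s,t]$,
\begin{equation}\label{key}
\Cal Y(t)+c\int_s^tD\le\Cal Y(s)+\frac1{4\gamma(t-s)}\int_s^t\|\Nx z\|^2+C\int_s^t\|v\|^2.
\end{equation}
After decreasing $\delta$, the last two terms together are at most $\frac12\sup_{[s,t]}\Cal Y$. Subintervals of short intervals are short. Hence $\sup_{[s,t]}\Cal Y\le2\Cal Y(s)$, and
\begin{equation}\label{two}
\Cal Y(t)+c\int_s^tD\le2\Cal Y(s)\qquad\text{for short }[s,t].
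\end{equation}
Finitely many short intervals cover $[0,T]$, which proves uniqueness.

Every energy solution is therefore the Galerkin one and obeys \eqref{dis}. So $K$ is controlled by the initial data, and $[s,t]$ splits into at most $C(1+t-s)$ short intervals. Iterating \eqref{two}, we get
\begin{equation}\label{lip2}
\Cal Y(t)+\int_s^tD\le Ce^{C(t-s)}\Cal Y(s),\qquad 0\le s\le t,
\end{equation}
which contains \eqref{lip}.
\end{proof}

The next statement is \cite[Proposition 2.5]{KZ} when $p<5$.

\begin{proposition}\label{Ps}
For $\xi_0$ in a bounded subset of $\Cal E$ and every $\tau>0$,
\begin{equation}\label{sm}
\|\Dt u(t)\|_{H^1}^2+\|\Dt^2u(t)\|^2_{H^{-1}}+\int_t^{t+1}\|\Dt^2u\|^2ds\le C_\tau,\qquad t\ge\tau.
\end{equation}
\end{proposition}
\begin{proof}
Let $\tau,h\in(0,1]$. Apply the previous proof to $u_1=u(\cdot+h)$ and $u_2=u$, dividing $v,z$ by $h$ and $\Cal Y,D$ by $h^2$. The constants below do not depend on $h$.

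By \eqref{dis}, $\int_0^1\|\Nx v\|^2\le C$. By the equation, $\|z\|\le\sup_t\|A^{-1}\Dt^2u\|\le C$. Since $\|\Nx z\|^2\le\|z\|\|\Dt v\|$, we obtain
$$
\Cal Y\le C(\|\Nx v\|^2+D^{1/2}).
$$
The interval $[0,\tau]$ contains a short interval $[t_0,t_1]$ of length at least $c\tau$. Let $M:=\max_{[t_0,t_1]}(t-t_0)\Cal Y(t)$. For $t\in(t_0,t_1]$ and $s=(t_0+t)/2$, two applications of \eqref{two} give
$$
(t-s)\Cal Y(t)\le2\int_s^t\Cal Y\le C+C\Big((t-s)\int_s^tD\Big)^{1/2}\le C+CM^{1/2}.
$$
Thus $M\le C$, and \eqref{lip2} yields $\Cal Y(\tau)+\int_\tau^{\tau+1}D\le C/\tau$.

By \eqref{dis}, the same bound holds after any forward shift of time. Letting $h\to0$ gives \eqref{sm} for almost all $t\ge\tau$. Finally, $u$ is continuous in $H^1$ and bounded in $W^{1,6}$, so $\phi'(\Nx u)$ is continuous in $L^1$. Hence $\Dt u$ and $\Dt^2u$ are continuous in time as distributions, and \eqref{sm} holds for all $t\ge\tau$.
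\end{proof}

\section{Energy equality, strong attractors and finite-dimensionality}\label{s3}
Now let $1\le p\le5$. Uniqueness, \eqref{lip} and \eqref{sm} are available from Section \ref{s2} if $p=5$, and from \cite[Theorem 2.2, Proposition 2.5]{KZ} if $p<5$. We pass to the topology of $\Cal E$ by convexity.

\begin{proof}[End of the proof of Theorem \ref{T1}]
Let $\Cal N(u):=-\Dx u-\Nx\cdot\phi'(\Nx u)+f(u)$. For $u,v\in W^{1,p+1}_0\cap L^{q+2}$, Taylor's formula with \eqref{phi} and \eqref{f} gives
\begin{equation}\label{conv}
\Phi(u+v)-\Phi(u)-\langle\Cal N(u),v\rangle\ge c\big(\|\Nx v\|_{L^{p+1}}^{p+1}+\|v\|_{L^{q+2}}^{q+2}\big)-C\|v\|^2.
\end{equation}
By \eqref{sm} and the equation, $\|\Cal N(u(t))\|_{H^{-1}}\le C_\tau$ for $t\ge\tau$. As $C_0^\infty$ is dense in $W^{1,p+1}_0\cap L^{q+2}$, the pairing in \eqref{conv} is then that of $H^{-1}$ and $H^1_0$.

Let $v=u_1-u_2$ be the difference of two solutions. Adding \eqref{conv} at $u_1$ and at $u_2$, we get, for $t\ge\tau$,
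$$
c\big(\|\Nx v\|_{L^{p+1}}^{p+1}+\|v\|_{L^{q+2}}^{q+2}\big)\le\langle\Cal N(u_1)-\Cal N(u_2),v\rangle+C\|v\|^2\le C_\tau\|v\|_{H^1}.
$$
Also $\|\Dt v\|^2\le C_\tau\|\Dt v\|_{H^{-1}}$. Hence $\|\xi_v(t)\|_{\Cal E}\le C_\tau\|\xi_v(t)\|^\nu_{\Cal E_{-1}}$, and \eqref{hol} follows from \eqref{lip}. Since $\xi_u$ is continuous in $\Cal E_{-1}$, the same bound applied to time shifts shows that it is continuous in $\Cal E$ for $t>0$.

At $t=0$, put $v=u(t)-u(0)$. By \eqref{ei}, \eqref{conv} and weak continuity,
$$
0\ge E(\xi_u(t))-E(\xi_0)\ge\tfrac12\|\Dt u(t)-\Dt u(0)\|^2+c\big(\|\Nx v\|_{L^{p+1}}^{p+1}+\|v\|_{L^{q+2}}^{q+2}\big)+o(1)
$$
as $t\to0$. So $\xi_u$ is continuous at zero too.

On $[\tau,\infty)$ the function $u$ is Lipschitz in $H^1_0$. Using \eqref{conv} for time increments of both signs, we see that $\Phi(u(t))$ is Lipschitz there, with derivative $\langle\Cal N(u),\Dt u\rangle$ almost everywhere. Multiplying \eqref{main} by $\Dt u$ now gives the energy equality on $[\tau,t]$, and we let $\tau\to0$.
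\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
It suffices to find a semi-invariant set $\Cal M_0$, bounded in $\Cal E$, which is compact, finite-dimensional and exponentially attracting in the metric of $\Cal E_{-1}$. Then \eqref{hol} shows that $\Cal M:=S(1)\Cal M_0$ has these properties in the metric of $\Cal E$. Since the maps $S(t)$ are continuous in $\Cal E$, the compact attracting set $\Cal M$ contains a global attractor.

For $p<5$, the set $\Cal M_0$ is given by \cite[Theorem 5.6]{KZ}. For $p=5$ we use the following criterion, see \cite[Chapter 2]{CL}; it develops that of \cite{EMZ}. \emph{Let $\Cal B$ be a closed bounded subset of a separable Hilbert space. Let $V:\Cal B\to\Cal B$ and $\Cal K:\Cal B\to\Cal W$ be Lipschitz, where $\Cal W$ is a Banach space with a compact seminorm $\mathfrak n$. If
$$
\|V\xi_1-V\xi_2\|\le\tfrac12\|\xi_1-\xi_2\|+C\mathfrak n(\Cal K\xi_1-\Cal K\xi_2),
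$$
then $V$ has an exponential attractor in $\Cal B$.}

Let $\Cal B_0$ be an absorbing ball in $\Cal E$, and let $\Cal B$ be the closure of $\bigcup_{t\ge1}S(t)\Cal B_0$ in $\Cal E_{-1}$. This set is absorbing, semi-invariant and bounded in $\Cal E$. By \eqref{sm} and \eqref{lip}, the trajectories in $\Cal B$ are uniformly Lipschitz in time in $\Cal E_{-1}$. In particular, all intervals of some fixed length $\tau_0$ are short.

For $T=n\tau_0$, put $\mathfrak n(v)^2:=\int_0^T(\|v\|^2+\|\Dt v\|^2_{H^{-1}})dt$. Summing \eqref{key} over consecutive intervals gives
$$
\Cal Y(T)+c\int_{j\tau_0}^TD\le\Cal Y(j\tau_0)+C\mathfrak n(v)^2,\qquad0\le j\le n.
$$
By \eqref{two} and $\Cal Y\le CD$, we have $\Cal Y(j\tau_0)\le C\int_{(j-1)\tau_0}^{j\tau_0}D$ for $j\ge1$. Averaging over $j=1,\dots,n$ and using the case $j=0$, we arrive at
$$
\Cal Y(T)\le Cn^{-1}\Cal Y(0)+C\mathfrak n(v)^2.
$$
Let $\Cal W=L^2(0,T;H^1_0)\cap H^1(0,T;L^2)\cap H^2(0,T;D(A)')$ and $\Cal K\xi_0=u|_{[0,T]}$. The map $\Cal K$ is Lipschitz by \eqref{z} and \eqref{lip2}, and $\mathfrak n$ is compact on $\Cal W$ by the Aubin--Lions lemma. For large $n$, the criterion gives an exponential attractor $\Cal M_d$ for $S(T)$. As $S(t)\xi$ is Lipschitz on $[0,T]\times\Cal B$, we may take $\Cal M_0=\bigcup_{t\in[0,T]}S(t)\Cal M_d$.
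\end{proof}

\section{Supercritical energy solutions: non-uniqueness}\label{s4}
This section proves Theorem \ref{T3}. The idea is as follows. The stress--strain law has a steep step at each of a geometric sequence of strains. The initial strain is placed near these steps, on thin spherical shells accumulating at the origin. An oscillating velocity field averages out the effect of the steps, except during brief time windows. In one window, each shell comes just below its threshold. If the preceding, smaller shell has crossed its own threshold, the signal it emitted pushes this shell across too, and the shell emits a similar signal. In one solution all shells fire in this way, and in the other none does.

The parameters $\lambda,\rho,\eb,N,B,R_0,n$ below are chosen in this order. The function $\phi$ is fixed together with $B$, and only $n$ depends on $\Omega$ and $f$.

\subsection{Scaling and the radial heat flow}
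Let $r=|x|$ and $\beta:=2/(p-1)$. Then
$$
p\beta=\beta+2,\qquad 0<\beta<1/2.
$$
We shall construct an odd function $\sigma_0$, smooth with $\sigma_0'>0$ on $(0,\infty)$, such that
\begin{equation}\label{dss}
\sigma_0(\lambda^\beta s)=\lambda^{\beta+2}\sigma_0(s),
\end{equation}
and put $\phi(\eta):=\gamma^2\int_0^{|\eta|}\sigma_0$. The eigenvalues of $\phi''(\eta)$ are $\gamma^2\sigma_0'(|\eta|)$ and $\gamma^2\sigma_0(|\eta|)/|\eta|$. Each equals $|\eta|^{p-1}$ times a positive continuous periodic function of $\log|\eta|$. So $\phi\in C^2$ and \eqref{phi} holds.

Let $\Omega=B_{R_\Omega}(0)$. We seek radial solutions of \eqref{main} of the form
\begin{equation}\label{scale}
\lambda^{(\beta-1)n}u(\gamma\lambda^{2n}t,\lambda^nx).
\end{equation}
Then $u$ must solve the following equation in $B_R$, $R:=\lambda^nR_\Omega$, with the Dirichlet condition:
\begin{equation}\label{res}
\Dt^2u-\Dx\Dt u=\Nx\cdot\big(\sigma(\partial_ru)\,x/r\big)-f_n(u).
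\end{equation}
Here
$$
\sigma(s)=\sigma_0(s)+\kappa s,\qquad\kappa=\gamma^{-2}\lambda^{-2n},\qquad f_n(s)=\gamma^{-2}\lambda^{-(\beta+3)n}f(\lambda^{(\beta-1)n}s).
$$
For a stress $\Sigma$ and a strain $w$, the \emph{level $k$ rescalings} are
$$
\Sigma^{(k)}(t,r):=\lambda^{-(\beta+2)k}\Sigma(\lambda^{-2k}t,\lambda^{-k}r),\qquad
w^{(k)}(t,r):=\lambda^{-\beta k}w(\lambda^{-2k}t,\lambda^{-k}r).
$$
The functions $w_0,H,y,Y$ below are rescaled as strains.

Define $P_t$ by $e^{t\Dx}(G(r)x/r)=(P_tG)(r)x/r$ in $\R^3$. Its kernel is
$$
\pi_t(r,r')=\frac{r'^2}{(4\pi t)^{3/2}}\int_{S^2}e^{-|re_1-r'\omega|^2/4t}\,\omega_1\,d\omega.
$$
This kernel is smooth and strictly positive for $t,r,r'>0$, and $P_t1\le1$. The expansion of the Newtonian potential in spherical harmonics gives
\begin{equation}\label{green}
\int_0^\infty\pi_t(r,r')\,dt=\frac{r'^2\min\{r,r'\}}{3\max\{r,r'\}^2}.
\end{equation}
Put $\Cal G\Sigma(t):=\int_0^tP_{t-s}\Sigma(s)ds$. Then $(\Cal G\Sigma)^{(k)}=\Cal G(\Sigma^{(k)})$, where $\Cal G\Sigma$ is rescaled as a strain. By \eqref{green}, $\Cal G(r^{-\beta-2})\le Cr^{-\beta}$.

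For a radial Schwartz function $\psi$ on $\R^3$, set
$$
V[\psi](r):=\sum_{k\in\mathbb Z}\lambda^{(\beta+1)k}\psi(\lambda^kr),\qquad H[\psi]:=\Cal G(\partial_rV[\psi]).
$$
Then $|V[\psi]|+r|\partial_rV[\psi]|\le C_\psi r^{-\beta-1}$, $|H[\psi]|\le C_\psi r^{-\beta}$ and $H[\psi]^{(k)}=H[\psi]$.

\subsection{Three linear lemmas}
The first lemma provides a slow field which brings the strain close to the threshold at time $1$.

\begin{lemma}\label{Lz}
There are $\lambda\ge3$, $r_*\in(\frac32,\frac52)$, $c_0>0$ and a radial Schwartz function $\psi_0$ such that
$$
Z(t,r):=H[\psi_0](t,r)-H[\psi_0](1,r)-2(t-1)
$$
satisfies, for $r$ close to $r_*$,
$$
Z\le-c_0\ \ \text{if }t\notin(\tfrac12,2),\qquad|Z|\le C(t-1)\big(|r-r_*|^2+t-1\big)\ \ \text{if }t\in[1,2].
$$
\end{lemma}
\begin{proof}
For $\psi=-2e^{-r^2/4}$ we have $\Dt H[\psi]=\Gamma_\lambda$, where
$$
\Gamma_\lambda(t,r):=\sum_k\lambda^{(\beta+2)k}\Gamma(\lambda^{2k}t,\lambda^kr),\qquad\Gamma(t,r):=r(1+t)^{-5/2}e^{-r^2/4(1+t)}.
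$$
The function $\Gamma_\lambda$ is smooth for $t,r>0$. Since $\Gamma\le C\min\{r,r^{-4}\}$, it converges to $\Gamma$ uniformly on $[0,\infty)\times[1,3]$ as $\lambda\to\infty$. The function $\Gamma(1,\cdot)$ has a strict maximum at $r=2$. So $\Gamma_\lambda(1,\cdot)$ has a critical point $r_*$ which tends to $2$.

Take $\psi_0=2\psi/\Gamma_\lambda(1,r_*)$. Then
$$
Z(t,r)=2\int_1^t\Big(\frac{\Gamma_\lambda(s,r)}{\Gamma_\lambda(1,r_*)}-1\Big)ds.
$$
The first estimate holds for large $\lambda$ because $\Gamma(\cdot,2)$ is strictly decreasing on $[0,\infty)$. The second follows from Taylor's formula.
\end{proof}

We fix this $\lambda$. For small $\rho>0$, put $h:=\rho^4$ and define the shells and the windows by
$$
I:=[r_*,r_*+\rho],\quad I_j:=\lambda^{-j}I,\quad W_j:=\lambda^{-2j}(1,1+h),\quad W:=\bigcup_{j\in\mathbb Z}W_j.
$$
We also need the trapezoid
$$
\Cal T:=\Big\{(t,r):\ 1+h^2\le t\le1+\tfrac h2,\ \ \dist(r,\R\setminus I)\ge\tfrac{\rho}{2h}(t-1)\Big\}\subset W_0\times I
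$$
and its image $\Cal T'$ under $(t,r)\mapsto(\lambda^{-2}t,\lambda^{-1}r)$. The next lemma says that the signal from the preceding shell exceeds the relaxation caused by the shell's own stress.

\begin{lemma}\label{Lg}
There is $c_1>0$ such that, with $\mu:=c_1\rho h$ and $\rho$ small enough,
$$
\Cal G(\one_{\Cal T}+\lambda^{\beta+2}\one_{\Cal T'})\ge t-1+3\mu\qquad\text{on }\Cal T.
$$
\end{lemma}
\begin{proof}
The area of $\Cal T'$ is at least $c\rho h$. For $(t,r)\in\Cal T$ and $(s,r')\in\Cal T'$, the kernel $\pi_{t-s}(r,r')$ has a positive lower bound independent of $\rho$. So the second summand contributes at least $4c_1\rho h$ for some $c_1>0$.

For $|x|\ge1$ we have $1-\cos\angle(x,x')\le2|x-x'|^2$. Together with the Gaussian tail bound, this gives
$$
P_\tau\one_{[r-d,r+d]}(r)\ge1-C(\tau+e^{-d^2/8\tau}),\qquad r\ge1.
$$
Let $(t,r)\in\Cal T$ and $0\le\tau\le t-1-h^2$. The section of $\Cal T$ at time $t-\tau$ contains $[r-d,r+d]$ with $d=\rho\tau/2h$. Integrating in $\tau$, we find
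$$
\Cal G\one_{\Cal T}(t,r)\ge t-1-Ch^2\rho^{-2}=t-1-C\rho^2h.
$$
Finally, $C\rho^2h\le\mu$ for small $\rho$.
\end{proof}

The third lemma provides the oscillating field.

\begin{lemma}\label{Ld}
Let $\rho$ be fixed. There are radial Schwartz functions $\psi_N$ and continuous functions $\Cal D_N$, $N\ge1$, with $H[\psi_N](t,r)=\Cal D_N(t,r)-\Cal D_N(0,r)$, such that the following holds as $N\to\infty$, uniformly in $r\in I$.
\begin{itemize}
\item[(a)] $\Cal D_N\to0$ uniformly for $t$ in compact subsets of $W$.
\item[(b)] For all $T,M>0$,
$$
\big|\{t\in(0,T)\setminus W:|\Cal D_N|\le M\}\big|\to0,\qquad\sup_{t\le T}\Big|\int_{(0,t)\setminus W}\sgn\Cal D_N\,ds\Big|\to0.
$$
\end{itemize}
\end{lemma}
\begin{proof}
Write $\tau=t+1+i$. Every real affine function of $t$ has the form $\Re(\zeta^2\bar\tau)$ with $\zeta\in\mathbb C$. So we can choose $\zeta\neq0$ such that $\varphi(t):=-1-\zeta^2/\tau$ satisfies
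$$
\Re\varphi(t)=-\frac{(t-1-h)(t-\lambda^2)}{|\tau|^2}.
$$
The odd part of the one-dimensional caloric function $e^{-N}\tau^{-1/2}e^{-(r-2\sqrt N\zeta)^2/4\tau}$, divided by $r$, is
$$
U_N(t,r):=\tau^{-1/2}e^{N\varphi(t)-r^2/4\tau}\,\frac{\sinh(\sqrt N\zeta r/\tau)}r .
$$
This is a radial Schwartz solution of the heat equation in $\R^3$. We set
$$
\psi_N:=\Re\Dx U_N(0),\qquad\Cal D_N(t,r):=\sum_{k\in\mathbb Z}\lambda^{\beta k}\Re(\partial_rU_N)(\lambda^{2k}t,\lambda^kr).
$$
The formula for $H[\psi_N]$ follows by integrating each term in time.

Let $t$ range over a compact subset of $(0,\infty)$, let $r\in I$, and put $(t_k,r_k)=(\lambda^{2k}t,\lambda^kr)$. The ratio $r_k/(1+t_k)$ is bounded uniformly in $k$. So the $k$-th term of $\Cal D_N$ is bounded by
$$
C\lambda^{\beta k}(1+t_k)^{-3/2}e^{N\Re\varphi(t_k)+C\sqrt N}.
$$
Outside any neighbourhood of $[1+h,\lambda^2]$ we have $\Re\varphi\le-c<0$. Hence the sum of the terms with $t_k$ outside such a neighbourhood tends to zero. This proves (a). It also shows that, on compact subsets of the gap $\lambda^{-2k}(1+h,\lambda^2)$, only the $k$-th term matters.

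The function $\Im\varphi$ is rational and non-constant, and $\Re(\zeta/\tau)$ has at most one zero. So, after removing finitely many points from $(1+h,\lambda^2)$, we have $\Im\varphi'\ne0$ and $\pm\Re(\zeta/\tau)>0$. On compact intervals of the remaining set, and for $r$ in compact subsets of $(0,\infty)$,
$$
\partial_rU_N=\frac{\sqrt N\zeta}{2r\tau^{3/2}}\exp\Big(N\varphi\pm\frac{\sqrt N\zeta r}\tau-\frac{r^2}{4\tau}\Big)(1+o(1)).
$$
The real part equals $A_N(\cos\omega_N+o(1))$, where $A_N\to\infty$ uniformly and $\omega_N/N\to\Im\varphi$ in $C^2$. Taking $\omega_N$ as the variable of integration gives both limits in (b) on the corresponding intervals in the gaps. Finitely many such intervals exhaust $(0,T)\setminus W$ up to an arbitrarily small measure.
\end{proof}

\subsection{Two classes of stresses}
Let $X:=\sum_{k\ge0}\lambda^{(\beta+2)k}\one_{I_k}$. For $\iota\in\{0,1\}$, $\eb\in(0,\frac12)$ and $R>3$, let $\Cal S_\iota$ be the set of pairs $(\Sigma,\ell)$ of measurable functions on $(0,2)\times(0,R)$ with the following two properties.
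\begin{itemize}
\item[(S1)] $|\ell|\le R^{-2}$, $|\Sigma|\le4X$ on $\bigcup_{k\ge0}I_k$, and $|\Sigma|\le\eb r^{-\beta-2}$ elsewhere.
\item[(S2)] For each $k\ge0$ there is a function $K_k$ with $\iota\one_{\Cal T}\le K_k\le\iota\one_{W_0\times I}$ and
$$
\Big|\int_0^t(\Sigma^{(k)}-2-K_k)\,ds\Big|\le\eb
$$
for almost all $r\in I$ and all $t\le T_k:=\min\{1/\eb,2\lambda^{2k}\}$.
\end{itemize}
These sets are convex. They are compact and metrizable for the weak-star topology of $(r^{\beta+2}\Sigma,\ell)\in L^\infty\times L^\infty$. The set $\Cal S_\iota$ contains $(\Sigma_*,0)$, where $\Sigma_*=0$ off the shells and $\Sigma_*^{(k)}=2\cdot\one_{t<1/\eb}+\iota\one_{\Cal T}$ for $r\in I$, $k\ge0$. Because $\beta<1/2$,
\begin{equation}\label{star}
\|\Sigma_*\|^2_{L^2((0,2)\times B_R)}\le C_\eb\sum_{k\ge0}\lambda^{(2\beta-1)k}<\infty.
\end{equation}
If $2\eb<h/2-h^2$, then (S2) with $k=0$ and $t=2$ shows that no $\Sigma$ occurs in both classes.

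\begin{lemma}\label{Ly}
Let $\rho$ be small and then $\eb$ small, independently of $R$. For $(\Sigma,\ell)\in\Cal S_\iota$, extend $\Sigma$ by zero to $r>R$ and put $y:=\Cal G(\Sigma-2X)$. Then, for every $k\ge0$,
\begin{itemize}
\item[(a)] $|y^{(k)}|\le c_0/4$ on $[0,T_k]\times I$;
\item[(b)] $|y^{(k)}|\le\mu/8$ on $W_0\times I$ if $\iota=0$;
\item[(c)] $y^{(k)}\ge t-1+3\mu-\mu/8$ on $\Cal T$ if $\iota=1$.
\end{itemize}
\end{lemma}
\begin{proof}
At level $k$ the shells are $I_j$, $j\ge-k$. Let $r\in I$. By (S1) and \eqref{green}, the region off the shells contributes at most $C\eb$ to $|y^{(k)}|$. The shell $I_j$ contributes at most
\begin{equation}\label{tail}
C\rho\min\{\lambda^{(\beta-2)j},\lambda^{(\beta+1)j}\}.
\end{equation}
Summing over $j$ gives (a).

Now let $t\le2$. On $I_j$, split the source into $\lambda^{(\beta+2)j}K_{k+j}(\lambda^{2j}t,\lambda^jr)$ and a remainder $\Xi_j$. Then $|\Xi_j|\le7\lambda^{(\beta+2)j}$. We claim that $\sum_j|\Cal G\Xi_j|\to0$ on $[0,2]\times I$ as $\eb\to0$, uniformly in $k$ and $\Sigma$.

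The bound \eqref{tail} applies to $\Cal G\Xi_j$ too, so it is enough to treat a fixed $j$. If $2\lambda^{2j}\le1/\eb$, then (S2) gives $|\int_0^s\Xi_j|\le\lambda^{\beta j}\eb$ for $s\le2$. In $\Cal G\Xi_j$, the times $s>t-\tau_0$ contribute at most $C_j\tau_0$. For the other times the kernel is smooth, and integration by parts in $s$ gives the bound $C_{j,\tau_0}\eb$. As $\tau_0>0$ is arbitrary, the claim follows.

If $\iota=0$, all $K_{k+j}$ vanish, and we get (b). If $\iota=1$, they are non-negative. Keeping only $j=0,1$ and using Lemma \ref{Lg}, we get (c).
\end{proof}

\subsection{The non-linearity and the initial data}
Fix $\rho<1/2$ so small that Lemma \ref{Lz} applies on $I$, Lemmas \ref{Lg} and \ref{Ly} hold, $\mu\le h/4$, and
\begin{equation}\label{Zs}
|Z|\le\mu/4\qquad\text{on }W_0\times I.
\end{equation}
The last condition can be met because $|Z|\le Ch\rho^2$ there. Next fix $\eb\le\mu/4$ as in Lemma \ref{Ly}. In particular $2\eb<h/2-h^2$.

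Put $L:=3+c_0+6/\eb+\sup_{[0,1/\eb]\times I}|Z|$. Take a continuous non-decreasing function $\theta$ with
$$
\theta=-1\ \text{on }(-\infty,-L-1],\qquad\theta=0\ \text{on }[-L,0],\qquad\theta=1\ \text{on }[\mu,\infty).
$$
Choose a compact set $W'\subset W$ which contains $[1+h^2,1+h/2]$ and satisfies $|(0,1/\eb)\cap W\setminus W'|\le\eb/4$.

If $|\vartheta-\Cal D_N|\le L$ and $|\Cal D_N|\ge2L+1$, then $\theta(\vartheta)=\sgn\Cal D_N$. So Lemma \ref{Ld} allows us to fix $N$ such that
\begin{equation}\label{N}
|\Cal D_N|\le\mu/4\ \ \text{on }W'\times I,\qquad\Big|\int_{(0,t)\setminus W'}\theta(\vartheta(s))\,ds\Big|\le\eb/2.
\end{equation}
The second bound holds for all $r\in I$, all $t\le1/\eb$ and all measurable $\vartheta$ with $|\vartheta-\Cal D_N(\cdot,r)|\le L$ on $(0,t)$.

Let $V:=V[\psi_0+\psi_N]$, $H:=H[\psi_0+\psi_N]$ and $\Cal IG(r):=-\int_r^RG$. For $3<R_0<R$ and $B>0$, the initial data are
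\begin{equation}\label{data}
u_0:=\Cal Iw_0,\qquad u_1:=V\one_{r<R_0}-2\Cal IX,
\end{equation}
where $w_0=0$ off the shells and
\begin{equation}\label{w0}
w_0^{(k)}(r):=B-\mu+2-H[\psi_0](1,r)+\Cal D_N(0,r),\qquad r\in I,\ k\ge0.
\end{equation}
These data are supported in $\{r\le R_0\}$ and do not depend on $R$. They satisfy $|w_0|\le Cr^{-\beta}$ and $|u_1|\le Cr^{-\beta-1}$. Since $\beta(p+1)=2\beta+2<3$, they have finite energy.

For $(\Sigma,\ell)\in\Cal S_\iota$, let $\Psi$ solve
\begin{equation}\label{Psi}
\Dt\Psi-\Dx\Psi=G:=u_1+\Cal I\Sigma+\int_0^t\ell\,ds,\qquad\Psi|_{\partial B_R}=0,\quad\Psi(0)=0,
\end{equation}
and put $Y:=\partial_r\Psi$. We claim that, for $t\le2$,
\begin{equation}\label{Y}
|Y-H-y|\le CR_0^{-\beta-1},\qquad2|Y|\le Mr^{-\beta}(1+r)^{-1},
\end{equation}
with $C$ and $M$ independent of $B$, $R_0$, $R$ and $(\Sigma,\ell)$.

To see this, note that $|G|\le Cr^{-\beta-1}$. Let $\Psi^\infty$ solve the heat equation in $\R^3$ with source $G\one_{r<R}$ and zero data. Then $|\Psi^\infty|+|\Nx\Psi^\infty|\le Cr^{-\beta-1}$ for $r\ge1$. The source differs from $V+\one_{r<R}\Cal I(\Sigma-2X)$ by $O(R_0^{-\beta-1})$ in $L^\infty(\R^3)$. Hence
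$$
\partial_r\Psi^\infty=H+y+O(R_0^{-\beta-1}).
$$
Take $\chi\in C_0^\infty(B_1)$ equal to $1$ on $B_{1/2}$. The function $\Psi-\chi(x/R)\Psi^\infty$ solves a Dirichlet heat problem with source $O(R^{-\beta-1})$. The estimate $\|\Nx e^{-tA}\|_{L^\infty\to L^\infty}\le Ct^{-1/2}$ holds in all balls with the same constant, by scaling. Therefore $|\Nx(\Psi-\Psi^\infty)|\le CR^{-\beta-1}$. Since $|H|+|y|\le Cr^{-\beta}$, both parts of \eqref{Y} follow.

Enlarge $M$ so that $|w_0^{(k)}-B|\le M$ on $I$, and let $M':=2M+4/\eb$. Take $B$ so large that
$$
B+M'<\lambda^\beta(B-M'),\qquad4\lambda^{\beta+2}(M/B)^p\le\eb/2.
$$
On $[B-M',B+M']$ choose a smooth $\sigma_0$ with $\sigma_0'>0$ and
\begin{equation}\label{sig}
|\sigma_0(B+s)-2-\theta(s)|\le\eb^2/4,\qquad|s|\le M'.
\end{equation}
We have $\sigma_0(B+M')<4<\lambda^{\beta+2}\sigma_0(B-M')$. So $\sigma_0$ extends to an odd function which satisfies \eqref{dss} and is smooth with positive derivative on $(0,\infty)$. This fixes $\phi$. Monotonicity and \eqref{dss} give
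\begin{equation}\label{sig2}
|\sigma_0(s)|\le4\lambda^{\beta+2}(|s|/B)^p.
\end{equation}
Finally, fix $R_0$ so that $|Y-H-y|\le\mu/8$ in \eqref{Y}.

\subsection{Construction of the two solutions}
Given $(\Sigma,\ell)\in\Cal S_\iota$, solve for each $r$ the scalar equation
\begin{equation}\label{ode}
w(t,r)=w_0(r)+Y(t,r)-\int_0^t\sigma(w(s,r))\,ds.
\end{equation}
This is an ODE for $w-Y$. Its solution decreases when $w-Y>\sup_t|Y|$ and increases when $w-Y<-\sup_t|Y|$. Hence it exists on $[0,2]$, and
\begin{equation}\label{w}
|w|\le|w_0|+2\sup_t|Y|\le|w_0|+Mr^{-\beta}(1+r)^{-1}.
\end{equation}
Define $\Cal F(\Sigma,\ell):=(\widehat\Sigma,\hat\ell):=(\sigma(w),-f_n(\Cal Iw))$.

\begin{proposition}\label{Pf}
For all large $n$ and $\iota=0,1$, the map $\Cal F$ is a continuous map of $\Cal S_\iota$ into itself.
\end{proposition}
\begin{proof}
We first check (S1). By \eqref{w}, $\Cal Iw$ is bounded independently of $n$. So $|\hat\ell|\le CR^{-\beta-3}\le R^{-2}$ for large $n$. Off the shells, \eqref{sig2} and \eqref{w} give
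$$
|\widehat\Sigma|\le(\eb/2+\kappa MR)r^{-\beta-2},
$$
and $\kappa R\to0$ as $n\to\infty$. For $r\in I$ and $k\ge0$ we have $|w^{(k)}|\le B+2M$ and
$$
\widehat\Sigma^{(k)}=\sigma_0(w^{(k)})+\kappa\lambda^{-2k}w^{(k)}.
$$
We require $\kappa(B+2M)\le\eb^2/4$. Then $|\widehat\Sigma^{(k)}|\le4$, and (S1) holds.

We turn to (S2). Let $r\in I$ and $t\le T_k$, and put
$$
\vartheta:=w^{(k)}-B,\qquad m:=\int_0^t(\widehat\Sigma^{(k)}-2)\,ds.
$$
By \eqref{ode}, $|\vartheta|\le M'$. So \eqref{sig} gives $|\widehat\Sigma^{(k)}-2-\theta(\vartheta)|\le\eb^2/2$. By \eqref{w0}, \eqref{ode} and the choice of $R_0$,
\begin{equation}\label{vt}
\big|\vartheta-(-\mu+Z+\Cal D_N+y^{(k)}-m)\big|\le\mu/8.
\end{equation}
As $|m|\le6/\eb$, this and Lemma \ref{Ly}(a) imply $|\vartheta-\Cal D_N|\le L-1$.

Define $\widehat K_k:=\theta(\vartheta)\one_{t\in W'}$ on $[0,T_k]\times I$, and $\widehat K_k:=0$ elsewhere. By \eqref{N},
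\begin{equation}\label{m}
\Big|m-\int_0^t\widehat K_k\,ds\Big|\le\eb .
\end{equation}
This is the integral bound in (S2). It remains to show that $\iota\one_{\Cal T}\le\widehat K_k\le\iota\one_{W_0\times I}$.

On $W'$ we have $\vartheta\ge-L$. So $0\le\widehat K_k\le1$, and \eqref{m} gives $m\ge-\eb\ge-\mu/4$. Inserting this and \eqref{N} into \eqref{vt}, we get
$$
\vartheta\le-\tfrac38\mu+Z+y^{(k)},\qquad t\in W'.
$$
On $W'\setminus W_0$ the right-hand side is negative, by Lemmas \ref{Lz} and \ref{Ly}(a). Hence $\widehat K_k$ vanishes outside $W_0\times I$.

If $\iota=0$, the right-hand side is also non-positive on $W'\cap W_0$, by \eqref{Zs} and Lemma \ref{Ly}(b). So $\widehat K_k\equiv0$.

If $\iota=1$, then \eqref{m} now gives $m\le t-1+\mu/4$ on $W_0$. By \eqref{vt} and Lemma \ref{Ly}(c), on $\Cal T$ we have
$$
\vartheta\ge-\mu-\tfrac\mu4-\tfrac\mu4+\big(t-1+3\mu-\tfrac\mu8\big)-\big(t-1+\tfrac\mu4\big)-\tfrac\mu8=\mu.
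$$
So $\widehat K_k=1$ on $\Cal T$. This proves (S2).

Finally, let a sequence converge in $\Cal S_\iota$. The sources in \eqref{Psi} converge weakly in $L^2$ and are uniformly bounded away from the origin. By local parabolic regularity, the functions $Y$ converge uniformly on $[0,2]\times[\delta,R]$ for every $\delta>0$. Hence the solutions of \eqref{ode} converge pointwise. Continuity of $\Cal F$ follows from \eqref{w} and dominated convergence.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{T3}]
Fix a large $n$ and $\iota\in\{0,1\}$. Property (S1) does not control the dissipation near the origin, so we obtain the fixed point through a truncation. For $\delta>0$ let
$$
\Cal F_\delta(\Sigma,\ell):=(\widehat\Sigma\one_{r>\delta}+\Sigma_*\one_{r\le\delta},\hat\ell).
$$
Conditions (S1) and (S2) are imposed on each $r$ separately. So $\Cal F_\delta$ also maps $\Cal S_\iota$ continuously into itself. By the Schauder--Tychonoff theorem it has a fixed point $(\Sigma_\delta,\ell_\delta)$. Let $Y_\delta$ and $w_\delta$ be the associated functions.

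By \eqref{star}, $\Sigma_\delta\in L^2((0,2)\times B_R)$. Let $v_\delta\in C([0,2];L^2)\cap L^2(0,2;H^1_0)$ be the solution of
\begin{equation}\label{v}
\Dt v_\delta-\Dx v_\delta=\Nx\cdot(\Sigma_\delta\,x/r)+\ell_\delta,\qquad v_\delta(0)=u_1.
\end{equation}
It is radial, and $\int_0^t(v_\delta+\Cal I\Sigma_\delta)ds$ solves \eqref{Psi}. Thus $Y_\delta=\int_0^t(\partial_rv_\delta+\Sigma_\delta)ds$. For $r>\delta$ we have $\Sigma_\delta=\sigma(w_\delta)$, so \eqref{ode} becomes
\begin{equation}\label{wv}
w_\delta=w_0+\int_0^t\partial_rv_\delta\,ds,\qquad r>\delta.
\end{equation}
Let $\Cal P(s):=\int_0^s\sigma\ge0$. Multiplying \eqref{v} by $v_\delta$ and using \eqref{wv}, we obtain
\begin{multline}\label{en}
\tfrac12\|v_\delta(t)\|^2+\int_{r>\delta}\Cal P(w_\delta(t))dx+\int_0^t\|\Nx v_\delta\|^2ds\\
=\tfrac12\|u_1\|^2+\int_{r>\delta}\Cal P(w_0)dx+\int_0^t(\ell_\delta,v_\delta)ds-\int_0^t\!\!\int_{r<\delta}\Sigma_*\partial_rv_\delta\,dx\,ds.
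\end{multline}
By \eqref{star}, $v_\delta$ is bounded in $L^\infty(L^2)\cap L^2(H^1_0)$, and the last term tends to zero as $\delta\to0$.

Along a sequence $\delta\to0$, the functions $v_\delta$ converge weakly to some $v$, and $(\Sigma_\delta,\ell_\delta)$ converges in $\Cal S_\iota$ to some $(\Sigma,\ell)$. By Proposition \ref{Pf} and its proof, $(\Sigma,\ell)$ is a fixed point of $\Cal F$, and $w_\delta\to w$ and $\ell_\delta\to\ell$ pointwise.

Put $u:=u_0+\int_0^tv\,ds$. By \eqref{wv}, $\partial_ru=w$. Hence $u=\Cal Iw$, $\Sigma=\sigma(\partial_ru)$ and $\ell=-f_n(u)$. By \eqref{w}, $u\in L^\infty(0,2;W^{1,p+1}_0\cap L^\infty)$. Since $r^{-\beta-2}\in L^1(B_R)$, we can pass to the limit in \eqref{v} in the whole ball. So $u$ is an energy solution of \eqref{res} on $[0,2]$ with the data \eqref{data}. It satisfies the energy inequality, by lower semicontinuity in \eqref{en}.

The solutions obtained for $\iota=0$ and $\iota=1$ have the same data. They are different, because no stress $\Sigma$ occurs in both classes. We return to \eqref{main} by \eqref{scale} and continue both solutions for all time by the existence theorem, which preserves \eqref{ei}. Under \eqref{scale}, the quantities $\|\Nx u_0\|_{L^{p+1}}^{p+1}$ and $\|u_1\|^2$ are multiplied by $\lambda^{(2\beta-1)n}$ and $\gamma^2\lambda^{(2\beta-1)n}$ respectively. Hence $\|\xi_0\|_{\Cal E}\to0$ as $n\to\infty$.
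\end{proof}

\section{Concluding remarks}\label{s5}
Theorems \ref{T1} and \ref{T3} show that assumptions \eqref{phi} and \eqref{f} guarantee uniqueness of energy solutions if and only if $p\le5$. For $p>5$, uniqueness is not restored by requiring \eqref{ei}, radial symmetry or small energy.

The function $\phi$ in Theorem \ref{T3} is built for the purpose, and its ratio $a_1/a_0$ is large. We do not know whether uniqueness fails for the pure power $\phi(\eta)=|\eta|^{p+1}$ with $p>5$. Our initial data are singular at the origin, so the question of global classical solutions raised in \cite{KZ} is not settled here either.

\end{document}
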